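\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}(1)}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{im}\,}

\title{A short proof of the Gromov-Lawson-Rosenberg conjecture for some finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the Gromov-Lawson-Rosenberg conjecture, a single index obstructs positive scalar curvature on a closed spin manifold of dimension at least five. Malhotra proved this when the fundamental group $G$ is $(\Z/2)^2$, $(\Z/2)^3$, dihedral, or semi-dihedral of order $16$. He took extensive calculations of $ko_*(BG)$ and matched them, degree by degree, with families of manifolds.

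We give a short proof which does not calculate these groups. Fibre bundles with positively curved fibre give transfer maps into $ko_*(BG)$, and we show by exact sequences that little lies outside their images. The argument for elementary abelian $2$-groups works in every rank.
\end{abstract}

\tableofcontents

\chapter{Introduction}

Contracting the curvature tensor of a Riemannian manifold twice leaves a function, the scalar curvature. We are interested in which closed manifolds have a metric making this function positive, and we abbreviate positive scalar curvature to \emph{psc}.

There are two main sources of such metrics. One is the surgery theorem of Gromov-Lawson \cite{GL} and Schoen-Yau \cite{SY}, which turns the question into one about bordism. The other is the following well-known consequence of O'Neill's formulae, obtained by making the fibres small.

\begin{lem}\label{bundle}
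Let $M\to N$ be a fibre bundle of closed manifolds whose structure group is compact and preserves a psc metric on the fibre. Then $M$ has a psc metric.
\end{lem}

\section{The conjecture}

Let $M$ be a closed connected spin manifold of dimension $n$ with fundamental group $G$. Its Dirac operator has an index in $KO_n(C^*_{red}G)$, and Rosenberg showed that this is zero if $M$ has a psc metric \cite{Ro86}. The Gromov-Lawson-Rosenberg conjecture for $G$ asserts the converse for $n\geq5$.

Stolz proved the conjecture for the trivial group \cite{St92}, and Botvinnik, Gilkey and Stolz proved it for finite groups with periodic cohomology \cite{BGS}. Schick found an infinite group for which it fails \cite{Sch}. Elementary abelian groups were studied by Botvinnik and Rosenberg \cite{BR} and by Joachim \cite{J}, and the group $C_4\times C_4$ is treated in \cite{BGR}. Writing $V(r)=(\Z/2)^r$, we prove the following.

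\begin{thm}\label{main1}
Every $V(r)$ satisfies the conjecture.
\end{thm}

\begin{thm}\label{main2}
Every finite dihedral group satisfies the conjecture.
\end{thm}

\begin{thm}\label{main3}
The semi-dihedral group $SD_{16}$ satisfies the conjecture.
\end{thm}

The cases $r=2,3$ of Theorem \ref{main1}, together with Theorems \ref{main2} and \ref{main3}, are the main results of Malhotra's thesis \cite{Mal}. The last also appears in his paper with Rodtes \cite{MR}. Those proofs begin with the local cohomology calculations of Bruner-Greenlees \cite{BG} and Rodtes \cite{Rod}. They then use determinants of eta invariants and independence arguments in homology to show that a list of manifolds spans a group of the correct order. We use none of these calculations, and no result of \cite{Mal}. The thesis also announces joint work with Joachim. We have not seen that work, and claim no priority over it for $r\geq4$.

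\section{The structure and content of the paper}

The rest of this chapter sets up two tools, and Chapter 2 records what we need about periodic K-theory and periodic groups. Chapters 3, 4 and 5 each prove one of the theorems. For $V(r)$ we compare with $\RP^\infty$ by iterating a transfer. For the other groups we compare with a three-dimensional compact Lie group containing them.

Several ideas are borrowed. Studying psc manifolds through transfer maps and modules over the Steenrod algebra is Stolz's method \cite{St92}. Projective bundles for $V(r)$, and induction from Klein, cyclic and quaternion subgroups, are used in \cite{Mal}. The tower in Section 3.1 is built from the classical map of Kahn and Priddy \cite{KP}; for the structure of the connective K-theory of $BV(r)$, see \cite{Os,BG,Po}. The comparisons in Chapters 4 and 5 are suggested by the stable splittings of Mitchell-Priddy \cite{MP} and Martino \cite{Mar}, although we do not use those splittings.

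\section{Our method}

For a finite group $G$, the index is the composite
$$\Omega^{spin}_n(BG)\xrightarrow{D}ko_n(BG)\xrightarrow{p}KO_n(BG)\xrightarrow{A}KO_n(C^*_{red}G)=KO^G_n(pt).$$
Here $D$ is the Atiyah-Bott-Shapiro orientation, $p$ inverts the Bott element $\beta\in ko_8$, and $A$ is induced by $EG\to pt$. Let $ko_n^+(X)\subset ko_n(X)$ be the subgroup of classes $D[M\to X]$ with $M$ a psc spin manifold. We call these the \emph{psc classes}. Put
$$K_n(G)=\ker(Ap)\subset ko_n(BG).$$
By Rosenberg's theorem $ko_n^+(BG)\subset K_n(G)$. Both subgroups are preserved by group homomorphisms and by transfers to subgroups. Since $Ap$ is injective for the trivial group, $K_n(G)$ lies in the finite group $\widetilde{ko}_n(BG)$.

\begin{thm}[Stolz, Jung; see \cite{St94,Fu}]
A closed connected spin manifold of dimension $n\geq5$ with fundamental group $G$ has a psc metric if and only if its class in $ko_n(BG)$ is a psc class.
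\end{thm}

Our task is therefore to prove that
\begin{equation}\label{goal}
K_n(G)=ko_n^+(BG)\qquad\text{for } n\geq5.
\end{equation}

It suffices to prove (\ref{goal}) for the Sylow subgroups, as Kwasik and Schultz observed \cite{KS}. Indeed, let $i$ be the inclusion of a Sylow $\ell$-subgroup. By the Atiyah-Hirzebruch spectral sequence, $i_*\tr$ is an automorphism of the $\ell$-primary part of $\widetilde{ko}_n(BG)$. It therefore maps the $\ell$-primary part of $K_n(G)$ onto itself.

From now on all spectra and homology groups are localised at $2$, and spectra are bounded below and of finite type. Ordinary homology has coefficients in $\F$. We write $h:ko_*(X)\to H_*(X)$ for the Hurewicz map, and $H_*^+(X)=h(ko_*^+(X))$.

Let $\A$ be the algebra generated by $Sq^1$ and $Sq^2$. It acts on homology on the right, by $\langle za,w\rangle=\langle z,aw\rangle$. We use three standard facts.
\begin{itemize}
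\item The map $D:\Omega^{spin}_*(X)\to ko_*(X)$ is onto for every spectrum $X$ \cite{ABP}.
\item The Adams spectral sequence for $ko_*(X)$ has $E_2=\Ext_{\A}(H^*(X),\F)$.
\item A bounded below $\A$-module is free if its homology vanishes with respect to both $Q_0=Sq^1$ and $Q_1=Sq^1Sq^2+Sq^2Sq^1$ \cite{AM}.
\end{itemize}

The top class of $\A$ is $\theta=Sq^2Sq^2Sq^2=Sq^5Sq^1$. For a space, $\theta$ kills cohomology classes of degree at most $3$, so $z\theta=0$ whenever $|z|\leq9$. Our first tool lifts $\theta$ to $ko$.

\begin{lem}\label{Theta}
There is a natural homomorphism $\Theta:H_{n+6}(X)\to ko_n(X)$ with $h\Theta(z)=z\theta$, whose image is killed by $2$ and by $\beta$. If $H^*(X)$ is free over $\A$, then $ko\wedge X$ is a wedge of suspensions of $H\F$, the map $h$ is injective, and $\Theta$ is onto.
\end{lem}

\begin{proof}
Let $A_1$ be a finite spectrum whose cohomology is free over $\A$ on a class $g$ of degree $0$ \cite{DM}. Then $ko\wedge A_1\simeq H\F$. Collapsing $A_1$ to its top cell gives a $ko$-module map $H\F\to\Sigma^6ko$, and this defines $\Theta$. Both $2$ and $\beta$ induce null self-maps of $H\F$.

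The composite $H\F\to\Sigma^6ko\to\Sigma^6H\F$ is the class $1\otimes\theta g=\theta(1\otimes g)$. As $\theta$ is fixed by conjugation, $h\Theta(z)=z\theta$. If $H^*(X)$ is free over $\A$, then $H^*(ko\wedge X)$ is free over the Steenrod algebra, and $h$ identifies $ko_*(X)$ with $H_*(X)\theta$.
\end{proof}

For the second tool, let $L$ be a compact Lie group with identity component $SO(3)$ or $SU(2)$, and let $\Gamma\subset L$ be finite. The tangent bundle of $L/\Gamma$ is equivariantly $L/\Gamma\times\ad$, where $\ad$ is the adjoint representation. The Pontrjagin-Thom construction therefore gives an $L$-equivariant stable map $S^{\ad}\to(L/\Gamma)_+$. On homotopy orbits it is the transfer
$$\tau:BL^{\ad}\to B\Gamma_+,$$
whose source is the Thom spectrum of $\ad$. In cohomology, $\tau^*$ is integration along the fibre of $B\Gamma\to BL$.

\begin{lem}\label{transfer}
The image of $\tau_*:ko_n(BL^{\ad})\to ko_n(B\Gamma)$ consists of psc classes.
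\end{lem}

\begin{proof}
Lift a given class to spin bordism. It is represented by a manifold $N^{n-3}$ with a principal $L$-bundle and a spin structure on $TN\oplus\ad$. Its transfer is the associated $L/\Gamma$-bundle over $N$. A bi-invariant metric on $L$ gives an invariant psc metric on $L/\Gamma$, so Lemma \ref{bundle} applies.
\end{proof}

\chapter{Periodic K-theory and groups with periodic cohomology}

This chapter collects known results in the form in which we shall use them. Characters take the place of eta invariants.

\section{The kernel of the assembly map}

Let $G$ be a finite $2$-group. For even $m$, let $R_m(G)$ be the image of the complexification map from $KO^G_m(pt)$ to the complex representation ring $R(G)$. Thus
$$R_m(G)=\begin{cases}RO(G)&m\equiv0\bmod8,\\ RSp(G)&m\equiv4\bmod8,\\ \{\chi-\bar\chi:\chi\in R(G)\}&m\equiv2\bmod4.\end{cases}$$
A special unitary representation $W$ of real dimension $4j$ is spin. It has a $KO$-theory Euler class, with character $e_W(g)=\det(1-W(g))$.

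\begin{prop}[compare \cite{Ro91,Gr}]\label{kerA}
The kernel of $A$ is zero in even degrees. In odd degree $n$ it is the group of functions on $G\setminus\{1\}$ given by elements of $R_{n+1}(G)[\frac12]$, modulo those given by elements of $R_{n+1}(G)$. In particular it is $2$-divisible.

Under this description, inclusions of subgroups act by induction of class functions, and cap product with the Euler class of $W$ acts by multiplication by $e_W$.
\end{prop}

\begin{proof}
We argue before localising. The map $A$ lies in a long exact sequence of $KO_G^*(pt)$-modules, compatible with induction, whose third term is $KO^G_*(\widetilde EG)$. Multiplication by $2$ is invertible on $KU^G_*(\widetilde EG)$ \cite{Gr}; this is dual to Atiyah's completion theorem with mod $2$ coefficients. The same holds for $KO$, because $KU$ is the cofibre of the nilpotent element $\eta$.

After inverting $2$, the map $A$ is the inclusion of the multiples of the regular representation. So $KO^G_m(\widetilde EG)$ is zero for odd $m$, and for even $m$ it is the restriction of $R_m(G)[\frac12]$ to $G\setminus\{1\}$. Exactness gives the result.
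\end{proof}

\section{Cyclic and quaternion groups}

Let $P$ be the suspension spectrum of $\RP^\infty$, so that $ko_*(P)=\widetilde{ko}_*(BC_2)$. The following is the classical chart of $ko\wedge P$, together with the index calculation for $C_2$; see \cite{Mah,RS}.

\begin{thm}\label{P}
The Adams spectral sequence for $ko_*(P)$ collapses at $E_2$, and $\beta$ acts injectively on $ko_*(P)$. We have $K_n(C_2)=0$ unless $n\equiv3\bmod4$. In that case $K_n(C_2)=ko_n(P)$ is cyclic, generated by $[\RP^n]$, and the classes of Adams filtration at least $s$ are the multiples of $2^s$.
\end{thm}

\begin{thm}[Botvinnik-Gilkey-Stolz \cite{BGS}]\label{BGS}
Equation (\ref{goal}) holds for cyclic groups and for quaternion groups.
\end{thm}

We need Theorem \ref{BGS} only for $C_8$, for $Q_8$, and for cyclic groups of odd order. It has the following consequence.

\begin{lem}\label{lens}
Let $C$ be a cyclic $2$-group and $W$ a fixed point free special unitary representation of $C$, of real dimension $d\equiv0\bmod4$. Let $n\geq\max(5,d-3)$ be odd and $\chi\in R_{n+1-d}(C)$. Then the function $\chi/e_W$ represents $p(c)$ for some $c\in ko_n^+(BC)$.
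\end{lem}

\begin{proof}
Since $W$ is fixed point free, its Euler class is invertible on $KO^C_*(\widetilde EC)$. So $\chi/e_W$ defines a class in $\ker A$, and this class is killed by the Euler class. By the Gysin sequence it comes from $KO_n(S(W)/C)$.

The lens space $S(W)/C$ has dimension at most $n+2$, and $KO_i=0$ for $-3\leq i\leq-1$. Hence $ko_n(S(W)/C)\to KO_n(S(W)/C)$ is onto. Our class is therefore $p(c)$ for some $c\in K_n(C)$, and Theorem \ref{BGS} applies.
\end{proof}

\chapter{Elementary abelian groups}

Here we prove Theorem \ref{main1}. The first two sections reduce it to a statement about ordinary homology. The last two prove that statement using projective bundles.

\section{ko calculations}

The splitting $BC_{2+}\simeq S^0\vee P$ writes $BV(r)_+$ stably as a wedge of smash powers of $P$. Each is the top summand for a coordinate subgroup. The projections onto the summands are integer combinations of maps induced by endomorphisms of $V(r)$, so they preserve both $K_n$ and $ko_n^+$. We may thus work in the top summand $P^{\wedge r}$.

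Let $\lambda:P\to S^0$ be the restriction of the transfer $BC_{2+}\to S^0$. We also write $\lambda$ for
$$\lambda\wedge1:P^{\wedge(r+1)}\to P^{\wedge r}.$$
It is zero in homology, so it raises Adams filtration.

\begin{lem}\label{tower}
For $r\geq1$, the following hold in $ko_*(P^{\wedge r})$.
\begin{enumerate}
\item[(i)] $\ker h=\im\lambda$.
\item[(ii)] The map $\lambda^{r-1}:ko_*(P^{\wedge r})\to ko_*(P)$ is injective on $\ker h$.
\item[(iii)] $\ker\lambda^{r-1}\subset\im\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H^*(\RP^\infty)=\F[x]$. The module $H^*(P)$ has no $Q_0$-homology, and its $Q_1$-homology is spanned by $x^2$. Let $C_\lambda$ be the cofibre of $\lambda:P\to S^0$. On the bottom cell $\lambda$ is $\eta$, since the connected double cover of a spin circle has the non-bounding spin structure. So $Sq^2$ takes the bottom class of $C_\lambda$ to $\Sigma x$, and $Q_1$ takes it to $\Sigma x^2$. Hence $H^*(C_\lambda)$ has no $Q_1$-homology. By the K\"unneth formula, $H^*(C_\lambda\wedge P^{\wedge r})$ is free over $\A$.

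Now apply Lemma \ref{Theta} to the last term of
$$ko_*(P^{\wedge(r+1)})\xrightarrow{\lambda}ko_*(P^{\wedge r})\to ko_*(C_\lambda\wedge P^{\wedge r}).$$
Injectivity of $h$ on that term gives (i). Surjectivity and naturality of $\Theta$ show that the kernel of $\lambda$, which is the image of the boundary map $\partial$, lies in $\im\Theta$. We also see that
$$ko\wedge P\xleftarrow{\lambda}ko\wedge P^{\wedge2}\xleftarrow{\lambda}ko\wedge P^{\wedge3}\leftarrow\cdots$$
is an Adams resolution.

Suppose $c\in\ker\lambda\cap\im\lambda$, and write $c=\partial c'$. That $c$ lies in $\im\lambda$ says that $c'$ is a $d_1$-cycle. By Theorem \ref{P} it is then a permanent cycle, which means that $c$ lies in the image of every power of $\lambda$. The connectivity of the tower tends to infinity, so $c=0$. Thus $\lambda$ is injective on $\im\lambda$, and iterating gives (ii).

For (iii), let $r\geq2$ and $\lambda^{r-1}c=0$. Then $\lambda c=0$ by (i) and (ii), so $c\in\im\Theta$.
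\end{proof}

\section{The periodic part}

If $c\in ko_n(BC_2\times X)$, then $\lambda$ sends the $P$-component of $c$ to $\tr(c)-2\,\mathrm{pr}_*(c)\in ko_n(X)$. In particular $\lambda$ preserves the kernel of $Ap$.

For $n\equiv3\bmod4$, map $\RP^n$ to $BV(r)$ using the diagonal subgroup, and let $\rho_r\in ko_n(P^{\wedge r})$ be the top component of its class. For other $n$, put $\rho_r=0$. These are psc classes. The double cover $S^n\to BV(r-1)$ bounds, so
$$\lambda\rho_r=-2\rho_{r-1},\qquad\lambda^{r-1}\rho_r=\pm2^{r-1}\rho_1.$$

\begin{prop}\label{reduce}
Let $V=V(r)$ and $c\in K_n(V)$. Then $h(c)\in H_n^+(BV)+H_{n+6}(BV)\theta$. If $h(c)=0$, then $c$ is a psc class.
\end{prop}

\begin{proof}
We may assume that $r\geq1$ and $c\in ko_n(P^{\wedge r})$. The class $\lambda^{r-1}c$ lies in $K_n(C_2)$ and has Adams filtration at least $r-1$. By Theorem \ref{P} it equals $\lambda^{r-1}(m\rho_r)$ for some integer $m$. Then $c-m\rho_r\in\im\Theta$ by Lemma \ref{tower}(iii), which proves the first claim.

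If $h(c)=0$, then $\lambda^{r-1}c$ has filtration at least $r$, so we may take $m$ to be even. Then $h(c-m\rho_r)=0$, and Lemma \ref{tower}(ii) gives $c=m\rho_r$.
\end{proof}

\section{Projective bundles}

Let $\xi_a\in H_a(BC_2)$ be dual to $x^a$. Let $E\to N$ be an oriented vector bundle of rank $4k\geq4$. Its projective bundle $\RP(E)$ maps to $BC_2$ by the tautological line bundle $\ell$. The vertical tangent bundle satisfies $T_v\oplus1\cong E\otimes\ell$, and
\begin{equation}\label{sw}
w_1(E\otimes\ell)=0,\qquad w_2(E\otimes\ell)=w_2(E).
\end{equation}
So if $N$ is a closed manifold and $TN\oplus E$ is spin, then $\RP(E)$ is a psc spin manifold. Given $f:N\to X$, the projective bundle formula shows that its class in $H_*^+(BC_2\times X)$ is
\begin{equation}\label{class}
\sum_{j\geq0}\xi_{4k-1+j}\otimes f_*(\bar w_j(E)\cap[N]),
\end{equation}
where $\bar w=w^{-1}$. In the next two lemmas $X$ is any space of finite type.

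\begin{lem}\label{generic}
Let $a=6$, or let $a\geq10$ be even. Then $(\xi_a\otimes z)\theta\in H_*^+(BC_2\times X)$ for every $z\in H_*(X)$.
\end{lem}

\begin{proof}
Write $a=4k-1+j$, where either $j=3$ and $k\geq1$, or $j=5$ and $k\geq2$. Let $E$ be the universal bundle over $B=BSO(4k)$. The transfer for $\RP(E)\to B$, twisted by $E-1$, is a stable map of Thom spectra
$$B^{E-1}\to\RP(E)^{E-E\otimes\ell}.$$
By (\ref{sw}), the Thom isomorphism for the target is $\A$-linear. We obtain an $\A$-linear map
$$T:H_*(B^{E-1}\wedge X_+)\to H_*(BC_2\times X),\qquad T(b\otimes z)=\sum_i\langle\bar w_i,b\rangle\,\xi_{4k-1+i}\otimes z,$$
where $b\in H_*(B)$.

A spin bordism class of $B^{E-1}\wedge X_+$ is represented by a manifold $N\to B\times X$ with $TN\oplus E$ spin, and $T$ takes its homology class to (\ref{class}). For any $\zeta$, the class $\zeta\theta=h\Theta(\zeta)$ comes from spin bordism. Hence $T(\zeta)\theta=T(\zeta\theta)$ lies in $H_*^+$.

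Finally, $\bar w_j$ equals $w_j$ modulo decomposables, and $2\leq j\leq4k$. So $\bar w_j\neq0$, and $\xi_a\otimes z$ is in the image of $T$.
\end{proof}

\begin{lem}\label{eight}
If $z\in H_*(X)$ has degree $2$, $4$ or $6$, then $(\xi_8\otimes z)\theta\in H_*^+(BC_2\times X)$.
\end{lem}

\begin{proof}
Write $(\xi_8\otimes z)\theta=\sum\xi_i\otimes y_i$, so that $\langle y_i,w\rangle=\langle\xi_8\otimes z,\theta(x^iw)\rangle$. The $\A$-module generated by $1,x,x^2$ does not contain $x^8$, so $y_i=0$ for $i\leq2$. When $Sq^2Sq^2Sq^2(x^3w)$ is expanded by the Cartan formula, $x^8$ arises only through $x^3\mapsto x^5\mapsto x^6\mapsto x^8$, with coefficient $Sq^1w$. So $y_3=zSq^1$.

This is the reduction of an integral class. By Thom's theorem it is represented by an oriented manifold $N$ of dimension $1$, $3$ or $5$. Since $N$ has a nowhere zero vector field, $TN$ is stably isomorphic to an oriented bundle $E$ of rank $4$. Then $TN\oplus E$ is spin.

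Subtract the class (\ref{class}) of $\RP(E)$ from $(\xi_8\otimes z)\theta$. What remains is a class $\sum_{i\geq4}\xi_i\otimes y_i'$ of degree $4$, $6$ or $8$, annihilated by $Sq^1$ and $Sq^2$. Evaluate it in turn on
$$Sq^1(x^3w),\quad Sq^2(x^3w),\quad Sq^1(x^5w),\quad Sq^2(x^6w).$$
This gives $y'_4=y'_5=y'_6=y'_8=0$. So the remainder is $\xi_7\otimes y'_7$ with $y'_7\in H_1(X)$. It is represented by copies of $\RP^7\times S^1$.
\end{proof}

\section{The classes detected in ordinary homology}

\begin{prop}\label{homology}
For every elementary abelian $2$-group $V$ we have $H_*(BV)\theta\subset H_*^+(BV)$.
\end{prop}

\begin{proof}
For $v\in V$, let $\gamma_a(v)$ be the image of $\xi_a$ under the homomorphism $C_2\to V$ determined by $v$. These classes generate the Pontrjagin ring $H_*(BV)$, and
$$\gamma_a(v+w)=\sum_{i+j=a}\gamma_i(v)\gamma_j(w),\qquad\gamma_a(v)=\gamma_1(v)\gamma_{a-1}(v)\ \text{ for odd }a.$$
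The product $\gamma_a(v)z$ is the image of $\xi_a\otimes z$ under a map $BC_2\times BV\to BV$. Let $I$ be the ideal generated by the $\gamma_a(v)$ with $a\notin\{0,2,4,8\}$.

We use induction on the degree. We have $(\gamma_1(v)z)\theta=\gamma_1(v)\cdot z\theta$. This lies in $H_*^+$ by induction, since we may take the product of a psc manifold with a circle. Together with Lemma \ref{generic}, this deals with all of $I$ in the given degree.

Modulo $I$, the addition formula for $a=4,8,16$ reads
\begin{align*}
\gamma_2(v)\gamma_2(w)&\equiv\gamma_4(v+w)+\gamma_4(v)+\gamma_4(w),\\
\gamma_4(v)\gamma_4(w)&\equiv\gamma_8(v+w)+\gamma_8(v)+\gamma_8(w),\\
\gamma_8(v)\gamma_8(w)&\equiv0.
\end{align*}
So $H_*(BV)/I$ is spanned by products with at most one factor of each of the types $\gamma_2,\gamma_4,\gamma_8$. Those of degree at most $9$ are killed by $\theta$. The others have the form $\gamma_8(v)z$ with $|z|=2,4$ or $6$, and are covered by Lemma \ref{eight}.
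\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $c\in K_n(V)$. By Propositions \ref{reduce} and \ref{homology}, there is a psc class $c'$ with $h(c')=h(c)$. By Proposition \ref{reduce} again, $c-c'$ is a psc class.
\end{proof}

\chapter{The dihedral groups}

A Sylow subgroup of a dihedral group is cyclic, or $V(2)$, or a dihedral $2$-group of order at least $8$. Only the last case remains. We shall show that such a group $G$ is accounted for by its Klein subgroups and the transfer from $SO(3)$.

\section{Preliminaries}

Regard $G$ as a subgroup of $O(2)$ generated by reflections $s$ and $s'$. It contains the Klein subgroups $V=\langle s,-1\rangle$ and $V'=\langle s',-1\rangle$. Let $x,y:G\to C_2$ be the homomorphisms which are non-trivial on $s$ and on $s'$ respectively, and kill the other generator. It is classical \cite{AdM} that
$$H^*(BG)=\F[x,y,\delta]/(xy),$$
where $x+y$ and $\delta$ are the Stiefel-Whitney classes of the standard representation.

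Put $O=H^*(BO(2))=\F[\alpha,\delta]$, with $\alpha=w_1$ and $\delta=w_2$. It restricts isomorphically onto the symmetric polynomials in the cohomology of $V$, and likewise of $V'$. Restriction to these two subgroups gives
$$H^*(BG)\cong\{(f,g)\in O\times O: f\equiv g\bmod\alpha\},\qquad x=(\alpha,0),\quad y=(0,\alpha).$$
In particular $H_*(BV)\oplus H_*(BV')\to H_*(BG)$ is onto.

Embed $O(2)$ in $SO(3)$ by adding the determinant. This identifies $H^*(BSO(3))$ with
$$S=\F[u,v]\subset O,\qquad u=\delta+\alpha^2,\quad v=\alpha\delta,$$
and $S$ lies diagonally in $H^*(BG)$.

For an involution $g\in G$, let $i_g:P\to BG_+$ be the stable map induced by its inclusion. Put $j=i_s-i_{-1}$ and $j'=i_{s'}-i_{-1}$. Define $Z$ by the cofibre sequence
$$BSO(3)^{\ad}\vee P\vee P\xrightarrow{\ \varphi=(\tau,j,j')\ }BG_+\xrightarrow{\ q\ }Z.$$

\section{ko calculations}

The span $J$ of $u,v,u^2,uv,v^2$ is an $\A$-submodule of $S$. It is the ``joker'' $\Sigma^2\A/\A Sq^3$. As $Sq^1$ and $Sq^2$ kill $u^4$, we have the submodule
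$$N=\F[u^4]\otimes(\F\oplus J)\subset S.$$

\begin{lem}\label{module}
The map $\varphi^*$ is onto, and $H^*(Z)=\ker\varphi^*$ is the direct sum of $N$ and a free $\A$-module.
\end{lem}

\begin{proof}
We call a module \emph{acyclic} if it has neither $Q_0$- nor $Q_1$-homology.

\emph{Step 1: $S/N$ is acyclic.} We have $Q_0u=v$, $Q_0v=0$, $Q_1u=uv$ and $Q_1v=v^2$. So both homologies of $S$, and both homologies of $N$, have the basis $\{u^{2i}\}_{i\geq0}$.

\emph{Step 2: the module $O/S$.} Let $\partial:O\to H^*(P)$ be the difference of the restrictions to a reflection and to $-1$. It kills $S$, since these involutions are conjugate in $SO(3)$, and it maps $\alpha\F[\alpha]$ isomorphically onto $H^*(P)$. We claim that the kernel of $\partial:O/S\to H^*(P)$ is acyclic. This kernel is isomorphic to $O/(S\oplus\alpha\F[\alpha])$.

View $O$ as the symmetric tensors in $\F[a]\otimes\F[a]$. As a $Q_i$-complex, $\F[a]$ is the direct sum of its homology and of two-term pieces $a^{\rm odd}\mapsto a^{\rm even}$. The homology has basis $1$ for $Q_0$, and $1,a^2$ for $Q_1$. A piece $e\mapsto f$ contributes only the class $f\otimes f$ to the homology of the symmetric tensors. So the $Q_0$-homology of $O$ has basis $\{\delta^{2i}\}_{i\geq0}$, and the $Q_1$-homology has the additional class $\alpha^2$.

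Both $Q_i$ vanish on $O/(\alpha)$, where $u^{2i}=\delta^{2i}$. Hence $S\oplus\alpha\F[\alpha]\to O$ is an isomorphism on both homologies, which proves the claim.

\emph{Step 3: the transfer.} Let $S'\subset H^*(BG)$ consist of the pairs $(f,g)$ with $f,g\in S$. The map $S\to O/(\alpha)$ is onto with kernel $(v)$, and $(v,0)=x\delta$. So
$$S'=S\oplus S\cdot x\delta,\qquad H^*(BG)/S'\cong(O/S)^2.$$
The map $\tau^*$ is $S$-linear and kills $1$. We claim that $\tau^*(x\delta)$ is the Thom class, that is, that $x\delta$ is non-zero on the fibre $SO(3)/G$.

This fibre is the quotient of $S^3$ by a generalised quaternion group, and has first integral homology $(\Z/2)^2$. So $x,y$ is a basis of its $H^1$, and $x^2,y^2$ is a basis of its $H^2$. Since $xy=0$, Poincar\'e duality forces $x^3\neq0$. On the fibre $u=0$, so $x\delta=x(x+y)^2=x^3$, as required. Thus $\tau^*$ maps $S'/S$ isomorphically onto $H^*(BSO(3)^{\ad})$.

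\emph{Step 4.} The maps $j^*$ and $j'^*$ kill $S'$, and induce $\partial\oplus\partial$ on $(O/S)^2$. By Steps 2 and 3 and the snake lemma, $\varphi^*$ is onto and $(\ker\varphi^*)/S$ is acyclic. By Step 1, $(\ker\varphi^*)/N$ is acyclic. It is therefore free, and so splits off.
\end{proof}

\begin{prop}\label{Z}
The kernel of $p:ko_*(Z)\to KO_*(Z)$ lies in the image of $\Theta$. For odd $n$, the group $KO_n(Z)$ is killed by $2$.
\end{prop}

\begin{proof}
By Lemma \ref{module}, the Adams $E_2$ term is $E'\oplus E''$, where $E'=\Ext_{\A}(N,\F)$ and $E''$ comes from the free summand. The classes in $E''$ have filtration $0$ and lie in $H_*(Z)\theta$. They are therefore permanent cycles, represented by classes in $\im\Theta$.

The part $E'$ is a sum of $8i$-fold shifts of the standard charts for $ko$ and its $1$-connected cover \cite{BC}. These have the following properties.
\begin{itemize}
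\item They lie in stems $0,1,2,4\bmod8$.
\item The class $h_0$ acts injectively in stems $0\bmod4$, and trivially in stems $1\bmod8$.
\item In stems $1\bmod8$, every class is a multiple of $h_1$, and $h_1$ acts injectively.
\item The class $\bar\beta$ which detects $\beta$ acts injectively.
\end{itemize}
A differential could only go from stem $1$ to stem $0$, or from stem $2$ to stem $1$, modulo $8$. In the first case $h_0$ kills the source and is injective on the target. In the second case the same is true of $h_1$. So the spectral sequence collapses.

Let $c$ be killed by a power of $\beta$. Its representative is killed by a power of $\bar\beta$, so it lies in $E''$. After subtracting a class in $\im\Theta$, we obtain a $\beta$-power torsion class of positive filtration, and the same reasoning shows that this is zero. This proves the first claim.

In odd degrees $ko_*(Z)$ is generated by $\im\Theta$ and multiples of $\eta$, which proves the second.
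\end{proof}

\section{The classes of index zero}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $c\in K_n(G)$. By Proposition \ref{kerA}, the class $p(c)$ is zero for even $n$ and divisible by $2$ for odd $n$. By Proposition \ref{Z} it follows that $p(q_*c)=0$, and hence that $q_*c\in\im\Theta$. Lemma \ref{module} shows that $q$ is onto in homology. So we can write
$$c=\Theta(z)+\tau_*(b)+j_*(a)+j'_*(a'),$$
with $z\in H_{n+6}(BG)$ and $a,a'\in ko_n(P)$.

The class $z$ comes from $V$ and $V'$. The image of $\Theta$ is killed by $\beta$, so it has index zero. Thus $\Theta(z)$ is a psc class by Theorem \ref{main1}. So is $\tau_*(b)$, by Lemma \ref{transfer}.

It follows that $j_*(a)+j'_*(a')\in K_n(G)$. The homomorphisms $x,y:G\to C_2$ send this class to $a$ and to $a'$. Hence $a,a'\in K_n(C_2)$, and these are psc classes by Theorem \ref{P}. Therefore $c$ is a psc class.
\end{proof}

\chapter{The semi-dihedral group}

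We compare $G=SD_{16}$ with the Lie group
$$L=\{g\in U(2):\det g=\pm1\}.$$
We first show that a class of index zero is psc if it vanishes in $KO_n(BL)$. We then use characters to reduce to that case.

\section{Preliminaries}

Let $Q=Q_8\subset Q_{16}$ be the quaternion subgroups of $SU(2)$. Let $2T\subset2O$ be the binary tetrahedral and octahedral groups, which contain $Q$ and $Q_{16}$ respectively. Multiplying by the scalar $i$, we define subgroups of $L$:
$$G=Q\cup i(Q_{16}\setminus Q),\qquad\widehat G=2T\cup i(2O\setminus2T).$$
Then $\widehat G/Q\cong S_3$, and $G/Q$ is a subgroup of order two. (The group $\widehat G$ is $GL_2(\mathbb F_3)$.)

Let $\omega=e^{2\pi i/8}$. The group $G$ is generated by
$$s=\begin{pmatrix}\omega&0\\0&\omega^3\end{pmatrix},\qquad t=s\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
with $s^8=t^2=1$ and $tst=s^3$. So it is $SD_{16}$. Put $C=\langle s\rangle$ and $T=\langle t\rangle$.

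The conjugacy classes outside $Q$ are those of $t$, $s$ and $s^{-1}$. The centraliser of $t$ has order $4$. Let $\rho$ be the defining representation of $L$. On $t$ and $s$, the irreducible characters of $G$ take the following values.
\begin{center}
\begin{tabular}{|c|cccc|c|cc|}
\hline
&\multicolumn{4}{c|}{real, degree $1$}&real, degree $2$&$\rho$&$\bar\rho$\\
\hline
$t$&$1$&$-1$&$1$&$-1$&$0$&$0$&$0$\\
$s$&$1$&$1$&$-1$&$-1$&$0$&$\sqrt{-2}$&$-\sqrt{-2}$\\
\hline
\end{tabular}
\end{center}

\section{ko calculations}

\begin{lem}\label{BL}
The map $p:ko_*(BL)\to KO_*(BL)$ is injective.
\end{lem}

\begin{proof}
The Leray-Hirsch theorem for $BSU(2)\to BL\to BC_2$ gives $H^*(BL)=\F[y,c_2]$, where $y$ is the class of $\det$ and $c_2=c_2(\rho)$. The complex bundles $\rho$ and $1\oplus\det$ have the same $w_1$ and $w_2$. For each $k\geq0$, the zero section and the Thom isomorphism therefore give a $ko$-module map
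$$ko\wedge BL_+\to ko\wedge BL^{k\rho}\simeq ko\wedge BL^{k(1\oplus\det)}\to ko\wedge\Sigma^{2k}\RP_{2k}^\infty.$$
The last term is the corresponding Thom spectrum over $BC_2$. In cohomology, $y^i$ times the Thom class goes to $y^ic_2^k$. So these maps together give an equivalence
$$ko\wedge BL_+\simeq\bigvee_{k\geq0}ko\wedge\Sigma^{2k}\RP^\infty_{2k}.$$

Four copies of a real line bundle are spin, so each summand is a suspension of $ko\wedge(S^0\vee P)$ or of $ko\wedge P/S^1$. By Theorem \ref{P}, $\beta$ is injective on the homotopy of the first. For the second, apply the four lemma to $S^1\to P\to P/S^1$, using that $\beta$ is bijective on $ko_m$ for $m\geq0$.
\end{proof}

In the same way, $ko\wedge BSU(2)_+\simeq\bigvee_{k\geq0}\Sigma^{4k}ko$. In particular $KO_n(BSU(2))$ is killed by $2$ for odd $n$.

\begin{lem}\label{exact}
The sequence $ko_n(BL^{\ad})\xrightarrow{\tau_*}ko_n(B\widehat G)\to ko_n(BL)$ is exact.
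\end{lem}

\begin{proof}
We first check that $\widetilde{KO}{}^0_L(S^{\ad})=0$. The unit sphere of $\ad$ is $L/\Delta$, where $\Delta\cong U(1)\times C_2$ is the group of diagonal matrices in $L$. So there is an exact sequence
$$KO_L^{-1}(pt)\to KO_\Delta^{-1}(pt)\to\widetilde{KO}{}^0_L(S^{\ad})\to RO(L)\to RO(\Delta).$$
The last map is injective, because every element of $L$ is conjugate into $\Delta$. The first is onto, because the only irreducible representations of $\Delta$ of real type are $1$ and $\det$, and both extend to $L$. This proves the claim.

Since $BL^{\ad}$ is connective, $ko^0(BL^{\ad})=KO^0(BL^{\ad})$. The class of the equivariant map $S^{\ad}\to(L/\widehat G)_+\to S^0$ in this group is therefore zero. Working with spectra with $L$-action, that is, with spectra parametrised over $BL$, we can thus lift the Pontrjagin-Thom map to a $ko$-module map
$$ko\wedge S^{\ad}\to\mathrm{fibre}\bigl(ko\wedge(L/\widehat G)_+\to ko\bigr).$$

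Now $L/\widehat G=SU(2)/2T$ has first homology $\Z/3$, so it is a $2$-local homology sphere. The fibre is therefore equivalent to $\Sigma^3ko$ once the action is forgotten. Our map hits the fundamental class, so it is an equivalence. Passing to homotopy orbits gives a cofibre sequence
$$ko\wedge BL^{\ad}\to ko\wedge B\widehat G_+\to ko\wedge BL_+.\qedhere$$
\end{proof}

\begin{prop}\label{criterion}
Let $n\geq5$. If $c\in K_n(G)$ maps to zero in $KO_n(BL)$, then $c$ is a psc class.
\end{prop}

\begin{proof}
Let $\hat c$ be the image of $c$ in $ko_n(B\widehat G)$. By Lemmas \ref{BL}, \ref{exact} and \ref{transfer}, it is a psc class. So its transfer to $G$ is a psc class.

There are two double cosets of $G$ in $\widehat G$. The non-trivial one is represented by an element $g$ of order three, and $G\cap gGg^{-1}=Q$. The double coset formula gives
$$\tr^{\widehat G}_G(\hat c)=c+\iota_*g_*\tr^G_Q(c),$$
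where $\iota:Q\to G$ is the inclusion and $g_*$ is induced by conjugation. The class $\tr^G_Q(c)$ lies in $K_n(Q)$, so it is psc by Theorem \ref{BGS}. Hence $c$ is psc.
\end{proof}

\section{Character calculations in odd dimensions}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $n\geq5$ and $c\in K_n(G)$. If $n$ is even, then $p(c)=0$ and Proposition \ref{criterion} applies. So let $n=8k+r$ with $r\in\{1,3,5,7\}$. Represent $p(c)$ by a function $f$ on $G\setminus\{1\}$, as in Proposition \ref{kerA}.

\emph{Step 1: a bound on $f(s)$.} The representation $\rho\oplus\rho$ of $G$ is special unitary. Its Euler class $e\in ko^8(BG)$ has character $\det(1-\rho)^2$, so
$$e(t)=0,\qquad e(s)=e(s^3)=-2.$$
Put $m=k$ if $r=1$, and $m=k+1$ otherwise. Then $e^m\cap c$ lies in $K_{n-8m}(G)$, and this group is zero. That is clear in negative degrees. In degree $1$ it holds because $\widetilde{ko}_1(BG)=(\Z/2)^2$ is detected by homomorphisms to $C_2$, and $K_1(C_2)=0$.

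So on $G\setminus\{1\}$ the function $e^mf$ agrees with some $\chi\in R_{n+1}(G)$, and $\chi(t)=0$. Real characters of $G$ satisfy $\chi(s)\equiv\chi(t)\bmod2$. Quaternionic characters have even values at $s$ and $t$, which are congruent modulo $4$. The characters $\psi-\bar\psi$ are multiples of $\rho-\bar\rho$. This gives the second column of the following table, and dividing by $(-2)^m$ gives the third.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$r$&$\chi(s)$ lies in&$f(s)$ lies in&$g$\\
\hline
$1$&$2\sqrt{-2}\,\Z$&$2^{1-k}\sqrt{-2}\,\Z$&$(\nu-\bar\nu)/e^k$\\
$3$&$4\Z$&$2^{1-k}\Z$&$1/\bigl((2-\nu-\bar\nu)e^k\bigr)$\\
$5$&$2\sqrt{-2}\,\Z$&$2^{-k}\sqrt{-2}\,\Z$&$(\nu-\bar\nu)/e^{k+1}$\\
$7$&$2\Z$&$2^{-k}\Z$&$1/e^{k+1}$\\
\hline
\end{tabular}
\end{center}

\emph{Step 2: the bound is attained.} Let $\nu$ be the character of $C$ with $\nu(s)=\omega$. The last column lists functions $g$ on $C\setminus\{1\}$. Both $\rho\oplus\rho$ and $\nu\oplus\bar\nu$ are fixed point free on $C$, and the Euler class of the latter is $2-\nu-\bar\nu$. So Lemma \ref{lens} applies, with $d=n-1,\ n+1,\ n+3,\ n+1$ in the four rows. Each $g$ therefore represents a psc class.

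We have $(\Ind_C^Gg)(s)=g(s)+g(s^3)$. Now $\nu-\bar\nu$ takes the value $\sqrt{-2}$ at both $s$ and $s^3$, and
$$\frac1{2-\sqrt2}+\frac1{2+\sqrt2}=2.$$
So in each row $(\Ind_C^Gg)(s)$ generates the group in the third column. After subtracting a psc class from $c$, we may assume that $f(s)=0$. Then $f(s^{-1})=\overline{f(s)}=0$ also.

\emph{Step 3: the remainder.} On $G\setminus\{1\}$ we now have
$$f=\Ind_Q^G\bigl(\tfrac12f|_Q\bigr)+\Ind_T^G\bigl(\tfrac12f|_T\bigr).$$
So $p(c)$ is the sum of the images of classes $a\in KO_n(BQ)$ and $b\in KO_n(BT)$, both in $\ker A$. The class $a$ is divisible by $2$, so it vanishes in $KO_n(BSU(2))$, and hence in $KO_n(BL)$. Thus $p(c)$ and $b$ have the same image in $KO_n(BL)$.

The determinant maps $T$ isomorphically onto $C_2$. Applying it shows that $b=p(c')$, where $c'=\det_*c\in K_n(T)$. By Theorem \ref{P}, $c'$ is a psc class. The difference between $c$ and the image of $c'$ maps to zero in $KO_n(BL)$, so it is a psc class by Proposition \ref{criterion}. Hence $c$ is a psc class.
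\end{proof}

\end{document}
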